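\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ee{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A uniform and sharp error estimate for the\\ parallel replica dynamics in the Langevin case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Context and motivation}

This article is concerned with the accuracy of the \emph{parallel replica dynamics} of A.F.~Voter~\cite{voter}, an algorithm that uses many processors to shorten the wait for an exit from a metastable well. Le Bris, Leli\`evre, Luskin and Perez~\cite{LLLP} showed that its error is governed by the convergence to the \emph{quasi-stationary distribution} (QSD) of the well. Their main result~\cite[Proposition~6]{LLLP} bounds the error on the exit event, after a time $t$ spent in the well, by $C(\mu_0)\exp(-(\lambda_2-\lambda_1)t)$. It applies to the overdamped dynamics in a Lipschitz well, started from a law $\mu_0$ with a square integrable density. The Langevin dynamics is left open there.

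We prove such an estimate for the Langevin dynamics, in every dimension and for every well with a continuous boundary. The constant does not depend on the initial law, the error is a relative one, and there is a matching lower bound. Uniformity matters because the user does not choose the position and the velocity with which the process enters a well. It allows us to bound the error on a whole simulated trajectory.

\subsection{Description of the dynamics and of the algorithm}\label{sec:desc}

The Langevin dynamics with mass matrix $M$, friction $\gamma$ and inverse temperature $\beta$ is
$$dq_t=M^{-1}p_t\,dt,\qquad dp_t=-\nabla V(q_t)\,dt-\gamma M^{-1}p_t\,dt+\sqrt{2\gamma\beta^{-1}}\,dB_t .$$
In the variables $(2\gamma\beta^{-1})^{-1/2}(Mq,p)$, it takes the form
\begin{equation}\label{eq:lang}
dq_t=p_t\,dt,\qquad dp_t=F(q_t)\,dt-\Gamma p_t\,dt+dB_t .
\end{equation}
We study the solution $X_t=(q_t,p_t)\in\R^{2d}$ of~\eqref{eq:lang} for any smooth force $F$, gradient or not, and any symmetric matrix $\Gamma$. A \emph{well} is a nonempty bounded connected open set $W\subset\R^d$. We set $D=W\times\R^d$ and $T=\inf\{t\ge0,\ q_t\notin W\}$. Our geometric assumption is:
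\begin{itemize}
\item[{[G]}] for every $z\in\partial W$, there are a neighborhood $U$ of $z$ and a vector $\xi$ such that $z+\xi\in W$ and $(W\cap U)+a\xi\subset W$ for all $a\in[0,1]$.
\end{itemize}
It holds whenever $W$ is locally, in suitable coordinates, the region above the graph of a continuous function.

Let $W_1,W_2,\ldots$ be disjoint wells. Let $\mathcal S(q)=i$ on $W_i$, and $\mathcal S(q)=0$ outside the wells. The algorithm, as described in~\cite{LLLP}, builds an approximation $(S_t)$ of $(\mathcal S(q_t))$ by repeating the following \emph{cycle}.
\begin{enumerate}
\item \emph{Decorrelation step}: One walker follows~\eqref{eq:lang} for a time $\tau_{corr}$, and its state is recorded. Unless it has spent all this time in a single well $W_i$, the next cycle starts at once from its final point.
\item \emph{Dephasing step}: $N$ independent replicas start from that final point. Each is restarted from there until it has remained in $W_i$ for a time $\tau_{dephase}$. The clock does not advance.
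\item \emph{Parallel step}: The replicas evolve independently until the first exit from $W_i$, which takes a time $T^\star$. The state $i$ is recorded for a duration $NT^\star$, and the next cycle starts from the exit position and velocity.
\end{enumerate}

Fix a well. Given a law $\mu_0$ on $D$, let $\mu_t$ be the law of $X_t$ conditionally on $T>t$. Let $\nu$ be the QSD, which is constructed in Proposition~\ref{prop:spec}. We consider two errors:
\begin{align*}
e(t)&=\sup_{\mu_0}\ \sup_{\|f\|_\infty\le1}\Big|\E^{\mu_0}\big(f(T-t,X_T)\,\big|\,T>t\big)-\E^\nu\big(f(T,X_T)\big)\Big|,\\
\varepsilon(t)&=\sup_{\mu_0}\Big\|\frac{d\mu_t}{d\nu}-1\Big\|_{L^\infty(D)}.
\end{align*}
The suprema are over all probability measures on $D$. The first quantity is the worst case of the error studied in~\cite{LLLP}. By the Markov property, $e\le\varepsilon$ and both are nonincreasing.

Let $-\lambda_1,-\lambda_2,\ldots$ be the eigenvalues of the generator of the process killed at time $T$, ordered by decreasing real part. Let $m$ be the size of the largest Jordan block among those with $\re\lambda_k=\re\lambda_2$, and set
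\begin{equation}\label{eq:omega}
\omega(t)=(1+t)^{m-1}\exp\big(-(\re\lambda_2-\lambda_1)t\big).
\end{equation}
Our results are the following.
\begin{itemize}
\item Under [G], for all $t>0$,
$$c\,\ee^{c/t^3}\omega(t)\le\varepsilon(t)\le C\,\ee^{C/t^3}\omega(t)\qquad\text{and}\qquad e(t)\le C\,\omega(t).$$
For analytic forces, $e(t)\ge c\,\omega(t)$ as well. This is the main result, Proposition~\ref{prop:main}.
\item Over a run with $n$ parallel steps on average, the laws of $(S_t)$ and $(\mathcal S(q_t))$ differ by at most $2\epsilon\sqrt n$, where $\epsilon\le1/2$ bounds $\varepsilon(\tau_{corr})$ and $\varepsilon(\tau_{dephase})$. The number of replicas does not enter (Proposition~\ref{prop:traj}).
\item Assumption [G] cannot be dropped. For every $d\ge2$, $F$ and $\Gamma$, there is a well, Lipschitz away from one point, for which $e(t)=2$ for all $t$ (Proposition~\ref{prop:counter}).
\end{itemize}

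\subsection{A discussion of earlier work and a plan of the article}

For the overdamped dynamics, estimates that are uniform in $\mu_0$ are known. They follow from the intrinsic ultracontractivity of Davies and Simon~\cite{DS}, see~\cite{KP}, and this property holds for elliptic operators in very rough domains~\cite{BB,KS}. For the same dynamics, Simpson and Luskin~\cite{SL} bounded the error of one cycle of the algorithm. In their bounds, the dephasing error is multiplied by $N$ for the exit time and by $N^2$ for the exit point.

For the Langevin dynamics in a $C^2$ well, Leli\`evre, Ramil and Reygner~\cite{LRR} proved that
\begin{equation}\label{eq:LRR}
\|\mu_t-\nu\|_{TV}\le\frac{C_a}{\int_D\phi\,d\mu_0}\,\ee^{-at}
\end{equation}
for every $a$ below the spectral gap, $\phi$ being the principal eigenfunction. Related results, covering unbounded wells, rough coefficients, rough wells or other boundary conditions, are in~\cite{GNW,CLRRV,CGMM}. The prefactor in~\eqref{eq:LRR} is unbounded, because $\phi$ vanishes on part of $\partial D$ and at large velocities. Estimates of this type therefore give no information on $e(t)$ or $\varepsilon(t)$.

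To our knowledge, uniform estimates for the Langevin dynamics were available only for $d=1$. They are due to Ramil~\cite{ramil}, who obtained explicit two-sided bounds on the survival probability and on the killed density, and, for the relative error, to Tough~\cite{tough}. These are the works closest to ours. In higher dimension, Kim and Weidner~\cite{KW} recently proved local boundary Harnack estimates in smooth domains. These hold outside a boundary layer, and they show that inside this layer the quotient of two local solutions may be unbounded.

Our proof uses no boundary regularity theory. We first bound the survival probability by a small \emph{power} of $\phi$, by pushing surviving trajectories into the well and then slowing them down. An iteration of H\"older's inequality, in the spirit of Moser's method, raises this power to one. Several tools are borrowed. Trajectories are moved by the change of measure used for Harnack inequalities in~\cite{ATW,GW}. Time reversal is used as in~\cite{LRR,tough}. The passage from kernel bounds to relative convergence goes back to~\cite{DS}.

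Section~\ref{sec:qsd} constructs the QSD. Section~\ref{sec:par} bounds the error of the algorithm in terms of $\varepsilon$. Section~\ref{sec:dec}, which does not depend on Section~\ref{sec:par}, contains the main result and the counterexample.

\subsection{Remarks on the assumptions}

Assumption [G] is invariant under linear changes of variables, and it covers the Lipschitz wells of~\cite{LLLP}. We do not claim that it is necessary. It may fail for a basin of attraction of the gradient flow that has a curved cusp or slit, and we do not settle that case. Since the wells need not cover $\R^d$, the algorithm can always be run with a smooth subdomain of such a basin. Analyticity is used only for the lower bound on $e(t)$, and we do not know whether it is needed there.

The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $W$, $F$ and $\Gamma$, unless otherwise stated.

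\section{The quasi-stationary distribution of the Langevin dynamics}\label{sec:qsd}

In this section $W$ is an arbitrary well. For $C^2$ wells and scalar friction, most of what follows is in~\cite{LRR}. We give short proofs because we assume no regularity.

The process stopped at $T$ depends only on the values of $F$ on $\overline W$. Here and in Section~\ref{sec:dec}, we therefore multiply $F$ by a cutoff equal to $1$ near $\overline W$, and assume that it has compact support. Let $\ell$ be the diameter of $W$, $A=\|F\|_\infty+|\Gamma|\ell$ and $B^*_t=\sup_{s\le t}|B_s|$. Recall that
\begin{equation}\label{eq:BM}
\P(B^*_t\ge z)\le2d\exp\big(-z^2/(2dt)\big),\qquad z\ge0.
\end{equation}
Since $p_t-p_0-B_t=\int_0^tF(q_s)\,ds-\Gamma(q_t-q_0)$, we have
\begin{equation}\label{eq:vel}
|p_t-p_0|\le A+B^*_t\qquad\text{for }t\le\min(1,T).
\end{equation}
Integrating in time and using $|q_t-q_0|\le\ell$, we find
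\begin{equation}\label{eq:vel0}
|p_0|\le\ell/t+A+B^*_t\qquad\text{on }\{T>t\},\text{ for }0<t\le1.
\end{equation}
Let $P_tf(x)=\E^x(f(X_t)1_{T>t})$, and let $u_t(x)=\P^x(T>t)$ be the survival probability. By~\eqref{eq:BM} and~\eqref{eq:vel0},
\begin{equation}\label{eq:udecay}
u_t(q,p)\le2d\exp\Big(-\frac{(|p|-A-\ell/t)_+^2}{2dt}\Big),\qquad0<t\le1.
\end{equation}
We write $\bar x=(q,-p)$ for $x=(q,p)$. A tilde marks the objects associated with~\eqref{eq:lang} when $\Gamma$ is replaced by $-\Gamma$.

\begin{lemma}\label{lem:kernel}
For $t>0$, the operator $P_t$ has a positive lower semicontinuous kernel $k_t$ on $D\times D$, and the Chapman-Kolmogorov equation holds at every point. Moreover:
\begin{itemize}
\item[(i)] $k_t(x,y)=\ee^{t\tr\Gamma}\,\tilde k_t(\bar y,\bar x)$;
\item[(ii)] $k_t\le Ct^{-2d}$ for $t\le1$;
\item[(iii)] $\iint k_t(x,y)k_t(y,x)\,dx\,dy\to\infty$ as $t\to0$.
\end{itemize}
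\end{lemma}

\begin{proof}
When $F=0$ and $\Gamma=0$, the process without killing has the density
$$k^0_t(x,y)=\Big(\frac{\sqrt3}{\pi t^2}\Big)^d\exp\Big(-\frac12\int_0^t|\ddot H|^2\Big),$$
where $H$ is the cubic polynomial with $(H,\dot H)(0)=x$ and $(H,\dot H)(t)=y$. The position of its bridge from $x$ to $y$ is $H$ plus a centered Gaussian process with Cameron-Martin space $H^2_0(0,t)$. The law of the latter does not depend on $(x,y)$ and is invariant under time reversal. Its support consists of all $C^1$ paths that vanish, with their derivative, at both ends. Let $\E^t_{x,y}$ denote the expectation for the bridge, and let $G(q,p)=F(q)\cdot p-\frac12p\cdot\Gamma p$. Girsanov's theorem and It\^o's formula for $G$ show that a kernel of $P_t$ is
\begin{multline*}
k_t(x,y)=k^0_t(x,y)\,\ee^{G(y)-G(x)+\frac t2\tr\Gamma}\\
\times\E^t_{x,y}\Big[1_{T>t}\exp\Big(-\int_0^t\big(p_s\cdot\nabla F(q_s)p_s+\tfrac12|F(q_s)-\Gamma p_s|^2\big)ds\Big)\Big].
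\end{multline*}
It is positive because $W$ is open and connected, and lower semicontinuous by Fatou's lemma. The Markov property of the bridges gives the Chapman-Kolmogorov equation. Reversing the bridge and using $\tilde G(\bar x)=-G(x)$ gives~(i).

When $F=0$, the process without killing is Gaussian, and the variance of $\zeta\cdot q_t+\eta\cdot p_t$ is
\begin{equation}\label{eq:Q}
Q_t=\int_0^t|\eta_s|^2ds,\qquad\text{where }\dot\eta_s=\zeta-\Gamma\eta_s,\quad\eta_0=\eta .
\end{equation}
As a quadratic form in $(t^{3/2}\zeta,t^{1/2}\eta)$, $Q_t$ is positive definite and depends only on $t\Gamma$, continuously. Hence
\begin{equation}\label{eq:Qlow}
Q_t\ge c\,(t^3|\zeta|^2+t|\eta|^2),\qquad t\le1,
\end{equation}
and the Gaussian density is at most $Ct^{-2d}$. The Girsanov density that restores $F$ has second moment at most $\exp(t\|F\|_\infty^2)$. By the Cauchy-Schwarz inequality, $|P_tf|\le Ct^{-d}\|f\|_{L^2}$, that is, $\|k_t(x,\cdot)\|_{L^2}\le Ct^{-d}$. By~(i), the same bound holds for $k_t(\cdot,y)$. The Chapman-Kolmogorov equation then gives~(ii).

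Finally, let $x=(q,p)$ and $y=(q',p')$, with $q$ in a fixed closed ball of $W$, $|q-q'|\le t^{3/2}$ and $|p|,|p'|\le t^{1/2}$. Then $k^0_t(x,y)\ge ct^{-2d}$, and with probability at least $1/2$ the velocity of the bridge stays below $Ct^{1/2}$. Thus $k_t(x,y)\ge ct^{-2d}$ for small $t$, and likewise for $k_t(y,x)$. These pairs $(x,y)$ have volume $ct^{5d/2}$, so the integral in~(iii) is at least $ct^{-3d/2}$.
\end{proof}

\begin{proposition}\label{prop:spec}
The operators $P_t$ form a strongly continuous semigroup on $L^2(D)$ and are compact for $t>0$. The generator has infinitely many eigenvalues $-\lambda_k$. Counted with algebraic multiplicity, they satisfy
$$0<\lambda_1<\re\lambda_2\le\re\lambda_3\le\cdots\to\infty.$$
There are positive lower semicontinuous functions $\phi$ and $\psi$ on $D$ such that $\int\psi=\int\phi\psi=1$ and, at every point,
\begin{equation}\label{eq:eig}
P_t\phi=\ee^{-\lambda_1t}\phi,\qquad P_t^*\psi=\ee^{-\lambda_1t}\psi,\qquad\phi+\psi\le C\ee^{-c|p|^3}.
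\end{equation}
The function $x\mapsto\psi(\bar x)$ is a multiple of $\tilde\phi$. The operators $R_tf=\ee^{\lambda_1t}P_tf-\phi\int\psi f$ satisfy, with $\omega$ defined by~\eqref{eq:omega},
\begin{equation}\label{eq:R}
\|R_t\|_{L^2\to L^2}\le C\omega(t),\qquad t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
We have $\int k_t\,dy\le1$ and $\int k_t\,dx\le\ee^{t\tr\Gamma}$, so $\|P_t\|\le\ee^{t\tr\Gamma/2}$ by Schur's test. For $f\in C_c(D)$, $P_tf\to f$ pointwise as $t\to0$, and the norm bound turns this into convergence in $L^2$. For $t\le1$, $\iint k_t^2\le Ct^{-2d}\int u_t<\infty$ by~\eqref{eq:udecay}. Thus $P_t$ is a Hilbert-Schmidt operator for all $t>0$.

We use two classical facts. First, the generator of a compact semigroup has finitely many spectral values in each right half-plane, all eigenvalues of finite algebraic multiplicity. Once their spectral subspace is removed, the growth bound of the semigroup is the largest remaining real part~\cite[Corollary~V.3.2]{EN}. Second, by Jentzsch's theorem, the spectral radius of a compact operator with a positive kernel is positive and is an algebraically simple eigenvalue. It has positive left and right eigenfunctions, and all other eigenvalues have smaller modulus~\cite[Sections~V.5 and~V.6]{schaefer}.

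These facts give a real, simple and dominant eigenvalue $-\lambda_1$, with eigenfunctions $\phi$ and $\psi$. We choose the versions $\ee^{\lambda_1}P_1\phi$ and $\ee^{\lambda_1}P_1^*\psi$. By Lemma~\ref{lem:kernel}, they are positive, bounded and lower semicontinuous, they satisfy the eigenvalue equations everywhere, and $\psi(\bar x)$ is a multiple of $\tilde\phi(x)$. We have $\ee^{-\lambda_1}\int\phi\psi=\int\psi P_1\phi$, and $\phi\le\ee^{\lambda_1t}\|\phi\|_\infty u_t$. Taking $t=2\ell/|p|$ in~\eqref{eq:udecay}, for large $|p|$, gives the decay of $\phi$. The decay of $\tilde\phi$ gives that of $\psi$, so both functions can be normalized as stated. Then $\ee^{-\lambda_1}=\int\psi u_1<1$.

The operator $P_{2t}$ is of trace class. By Lidskii's theorem, $\sum_k\ee^{-2\lambda_kt}$ equals its trace, which is the integral in Lemma~\ref{lem:kernel}(iii). There are therefore infinitely many eigenvalues. Finally,~\eqref{eq:R} follows from the first fact and from the Jordan form on the spectral subspace of the eigenvalues with $\re\lambda_k=\re\lambda_2$.
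\end{proof}

By~\eqref{eq:eig}, the probability measure $d\nu=\psi\,dx$ is a QSD: if $\mu_0=\nu$, then $\mu_t=\nu$. Let $\rho$ be the law of $X_T$ under $\P^\nu$. The Markov property gives $\P^\nu(T>t,\,X_T\in\cdot)=\ee^{-\lambda_1t}\rho$, that is,
\begin{equation}\label{eq:exit}
\P^\nu(T\in dt,\ X_T\in dy)=\lambda_1\ee^{-\lambda_1t}\,dt\,\rho(dy).
\end{equation}

\section{Analysis of the dephasing and parallel steps}\label{sec:par}

A bound on the relative error controls the instantaneous exit rate of each replica. In the time scale of the algorithm, the rates of the $N$ replicas are averaged, so their errors do not add up.

For a law $\chi$ on $(0,\infty)\times\partial D$, let $\Sigma(t)=\chi((t,\infty)\times\partial D)$. We say that $\chi$ is \emph{$\epsilon$-accurate} if
$$\chi(dt,dy)=a(t,y)\,\Sigma(t)\,\lambda_1\,dt\,\rho(dy)\qquad\text{with }|a-1|\le\epsilon .$$
We denote by $\mathcal H(\chi'|\chi)=\int\log(d\chi'/d\chi)\,d\chi'$ the relative entropy.

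\begin{lemma}\label{lem:rate}
Let $0\le\epsilon\le1/2$.
\begin{itemize}
\item[(i)] If $\varepsilon(\tau)\le\epsilon$, then for every $\mu_0$ the law of $(T,X_T)$ under $\P^{\mu_\tau}$ is $\epsilon$-accurate.
\item[(ii)] Let $(T^j,Y^j)_{j\le N}$ be i.i.d.\ with an $\epsilon$-accurate law, and let $(T^\star,Y^\star)$ be the pair with the smallest time. Then the law of $(NT^\star,Y^\star)$ is $\epsilon$-accurate.
\item[(iii)] If $\chi_1$ and $\chi_2$ are $\epsilon$-accurate, then $\mathcal H(\chi_2|\chi_1)\le8\epsilon^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For all $s\ge0$, we have $(1-\epsilon)\nu\le\mu_{\tau+s}\le(1+\epsilon)\nu$. By the Markov property at time $s$ and~\eqref{eq:exit}, the restriction to $\{t>s\}$ of the law in~(i) lies between the two measures
$$(1\pm\epsilon)\,\Sigma(s)\,\ee^{-\lambda_1(t-s)}\lambda_1\,dt\,\rho(dy).$$
The case $s=0$ shows that this law has a density with respect to $dt\,\rho(dy)$ and that $\Sigma$ is continuous. Letting $s$ increase to $t$ through rational values gives~(i).

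The pair $(T^\star,Y^\star)$ has the law $Na(t,y)\Sigma(t)^N\lambda_1\,dt\,\rho(dy)$, and $\P(NT^\star>t)=\Sigma(t/N)^N$. Thus~(ii) holds, with the function $a(t/N,y)$.

For~(iii), note that $\Sigma_j(t)=\exp(-\lambda_1\int_0^t\int a_j\,d\rho\,ds)$, so that
$$\log\frac{d\chi_2}{d\chi_1}(t,y)=\log\frac{a_2}{a_1}(t,y)+\lambda_1\int_0^t\!\!\int(a_1-a_2)\,d\rho\,ds .$$
With $z=a_1/a_2$, Fubini's theorem gives $\mathcal H(\chi_2|\chi_1)=\int(z-1-\log z)\,d\chi_2$. The integrand is at most $z+z^{-1}-2\le4\epsilon^2/(1-\epsilon^2)\le8\epsilon^2$.
\end{proof}

\begin{proposition}\label{prop:traj}
Assume that~\eqref{eq:lang} does not explode, and that $\varepsilon(\tau_{corr})$ and $\varepsilon(\tau_{dephase})$ are at most $\epsilon\le1/2$ in each well $W_i$. Start the algorithm and the process from the same arbitrary law. Let $n$ be the number of cycles that start in $[0,t_{max}]$ and contain a parallel step. Then, for every $N\ge1$ and every measurable set $\mathcal A$ of trajectories,
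$$\Big|\P\big((S_t)_{t\le t_{max}}\in\mathcal A\big)-\P\big((\mathcal S(q_t))_{t\le t_{max}}\in\mathcal A\big)\Big|\le2\epsilon\sqrt{\E(n)}\le2\epsilon\sqrt{1+\frac{t_{max}}{\tau_{corr}}}.$$
\end{proposition}

\begin{proof}
Cut the exact trajectory into cycles as follows: run it for a time $\tau_{corr}$ and, if it has stayed in a single well, continue until it leaves this well. For both processes, call a cycle successful if its first part stays in a single well. The \emph{record} of an unsuccessful cycle is its whole path. The record of a successful cycle consists of the index of the well, the duration beyond $\tau_{corr}$ and the exit point. For both processes the records form a Markov chain, and the state trajectory is the same function of the records.

Consider a cycle starting from $x$. The two transition kernels agree on unsuccessful records, and so give the same probability to a success. Given a success, the exact duration and exit point have an $\epsilon$-accurate law, by Lemma~\ref{lem:rate}(i). For the algorithm, condition also on the point $x'$ reached at time $\tau_{corr}$. The dephased replicas are then i.i.d.\ with law $\mu_{\tau_{dephase}}$, where $\mu_0=\delta_{x'}$. By Lemma~\ref{lem:rate}(i) and~(ii), the parallel step produces an $\epsilon$-accurate law. We average over $x'$, using Lemma~\ref{lem:rate}(iii) and the convexity of $\mathcal H$. The relative entropy of the kernel of the algorithm with respect to the exact kernel is thus at most $8\epsilon^2$ times the probability of a success.

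Replace the records of the cycles that start after $t_{max}$ by a dummy symbol. At most $1+t_{max}/\tau_{corr}$ records remain. By the chain rule, the relative entropy of the two sequences is at most $8\epsilon^2\E(n)$. Pinsker's inequality concludes the proof.
\end{proof}

Only the Markov property and~\eqref{eq:exit} were used. Proposition~\ref{prop:traj} therefore also holds for the overdamped dynamics, where it shows that $\tau_{dephase}$ need not grow like $\log N$, as the bounds of~\cite{SL} would require.

\section{Analysis of the decorrelation step}\label{sec:dec}

We now estimate $\varepsilon$ and $e$. The eigenvalue equation gives
\begin{equation}\label{eq:easy}
P_t\phi\le\phi\qquad\text{and}\qquad\ee^{-\lambda_1t}\phi\le\|\phi\|_\infty\,u_t .
\end{equation}
The main task is to reverse the second inequality.

\subsection{The survival probability}

For $h\in C^2([0,\delta],\R^d)$ with $h(0)=\dot h(0)=0$, let $X^h_t=(q_t+h(t),\,p_t+\dot h(t))$. The following standard estimate gives the cost of such a displacement.

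\begin{lemma}\label{lem:shift}
If $\delta\le1$ and $|\ddot h|\le L\delta^{-2}$, then for every $x$ and every Borel set $\mathcal A$ of paths on $[0,\delta]$,
$$\P^x(X\in\mathcal A)\ge\exp\big(-C(1+L^2)\delta^{-3}\big)\,\P^x(X^h\in\mathcal A)^2.$$
\end{lemma}

\begin{proof}
The process $X^h$ starts from $x$ and solves~\eqref{eq:lang} with $B_t$ replaced by $B_t+\int_0^tb_s\,ds$, where $b=\ddot h+\Gamma\dot h+F(q)-F(q+h)$. We have the deterministic bound $\int_0^\delta|b|^2\le I:=C(1+L^2)\delta^{-3}$. Let $Z=\exp(-\int_0^\delta b\cdot dB-\frac12\int_0^\delta|b|^2)$. By Girsanov's theorem, the law of $X^h$ under $Z\,\P^x$ is the law of $X$ under $\P^x$. Hence
$$\P^x(X^h\in\mathcal A)^2\le\E^x(Z^{-1})\,\E^x(Z1_{X^h\in\mathcal A})\le\ee^{I}\,\P^x(X\in\mathcal A).\qedhere$$
\end{proof}

We shall apply this lemma over a time $\delta$ that depends on the starting point. It is chosen so that the cost is a fixed power of the survival probability.

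\begin{lemma}\label{lem:power}
Under \textup{[G]}, there is $\theta\in(0,1)$ such that
$$u_s(x)\le\ee^{C/s^3}\phi(x)^\theta\qquad\text{for all }x\in D\text{ and }0<s\le1.$$
\end{lemma}

\begin{proof}
We first make [G] uniform. To each $z\in\overline W$, associate a vector $\xi_z$, equal to $0$ if $z\in W$, and a radius $r_z\in(0,1]$ such that $W$ contains both $B(z+\xi_z,4r_z)$ and $(W\cap B(z,4r_z))+[0,1]\xi_z$. Cover $\overline W$ by finitely many balls $B(z,r_z)$, and let $r$ be the smallest of their radii. Then for every $q\in W$ there is $\xi$, with $|\xi|\le\ell$, such that
\begin{equation}\label{eq:G}
(W\cap\overline B(q,r))+[0,1]\xi\subset W\qquad\text{and}\qquad\dist(q+\xi,W^c)\ge3r.
\end{equation}
Let $\Lambda=\ell+2A+2$ and, for $0<\delta\le r/\Lambda$,
$$K_\delta=\{(q,p),\ \dist(q,W^c)\ge2r,\ |p|\le r/\delta\}.$$

\medskip
\noindent\emph{Step 1: Slowing down.}
We show that
\begin{equation}\label{eq:brake}
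\phi\ge\ee^{-C/\delta^3}\qquad\text{on }K_\delta .
\end{equation}
Start from $(q,p)\in K_\delta$, and work on the event $\{B_1^*\le1\}$, which has a fixed positive probability. By~\eqref{eq:vel}, for $t\le\min(\delta,T)$,
\begin{equation}\label{eq:ballistic}
|p_t-p|\le A+1\le\frac r{2\delta}\qquad\text{and}\qquad|q_t-q-tp|\le\frac r2 .
\end{equation}
In particular $|q_t-q|\le3r/2$, and so $T>\delta$. Take $h(t)=-t^2p/(2\delta)$, for which $|\ddot h|\le r\delta^{-2}$. Then $|q_t+h(t)-q|\le r$ on $[0,\delta]$, and $|p_\delta+\dot h(\delta)|\le A+1$. Thus $X^h$ stays in $D$ and ends in the set
$$K=\{(q,p),\ \dist(q,W^c)\ge r,\ |p|\le A+1\}.$$
This set is compact and does not depend on $\delta$. Since $\phi$ is positive and lower semicontinuous, $\min_K\phi>0$. Now~\eqref{eq:brake} follows from $\phi\ge P_\delta\phi\ge(\min_K\phi)P_\delta1_K$ and Lemma~\ref{lem:shift}.

\medskip
\noindent\emph{Step 2: Choice of the time scale.}
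Fix $x=(q,p)\in D$ and $s\le1$. Define $\sigma\in(0,s]$ and $\delta\le\sigma$ by
\begin{equation}\label{eq:delta}
\sigma^{-3}=s^{-3}+2d\log\frac{4d}{u_s(x)},\qquad\delta=\frac{r\sigma}\Lambda .
\end{equation}
By~\eqref{eq:BM}, $\P(B^*_\sigma\ge1/\sigma)\le u_s(x)/2$. The event $\Omega_0=\{T>s,\ B^*_\sigma\le1/\sigma\}$ therefore has probability at least $u_s(x)/2$. On $\Omega_0$, we use~\eqref{eq:vel0} at time $\sigma$ and then~\eqref{eq:vel}, and obtain
$$|p_t|\le\frac{\ell+2}\sigma+2A\le\frac\Lambda\sigma=\frac r\delta\qquad\text{for }t\le\sigma.$$
Hence, on $\Omega_0$, $q_t\in W\cap\overline B(q,r)$ for all $t\le\delta$.

\medskip
\noindent\emph{Step 3: Pushing inwards.}
Let $\xi$ be given by~\eqref{eq:G}, and take $h(t)=\big(3(t/\delta)^2-2(t/\delta)^3\big)\xi$. Then $h(t)\in[0,1]\xi$, $h(\delta)=\xi$, $\dot h(\delta)=0$ and $|\ddot h|\le6\ell\delta^{-2}$. On $\Omega_0$, the path $X^h$ stays in $D$ on $[0,\delta]$ and ends in $K_\delta$. By~\eqref{eq:brake} and Lemma~\ref{lem:shift},
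$$\phi(x)\ge P_\delta\phi(x)\ge\Big(\inf_{K_\delta}\phi\Big)P_\delta1_{K_\delta}(x)\ge\ee^{-C/\delta^3}u_s(x)^2 .$$
Inserting~\eqref{eq:delta} gives $\phi(x)\ge\ee^{-C/s^3}u_s(x)^{2+C}$, which is the claim.
\end{proof}

\begin{proposition}\label{prop:IU}
Under \textup{[G]}, for all $x,y\in D$ and $0<t\le3$,
\begin{equation}\label{eq:IU}
u_t(x)\le\ee^{C/t^3}\phi(x)\qquad\text{and}\qquad k_t(x,y)\le\ee^{C/t^3}\phi(x)\psi(y).
\end{equation}
For every $t>0$, the ratio $k_t(x,y)/(\phi(x)\psi(y))$ lies between two positive constants, which depend on $t$.
\end{proposition}

\begin{proof}
Let $\kappa=1-\theta$. For $a\in(0,1]$ and $s\le1$, H\"older's inequality,~\eqref{eq:easy} and Lemma~\ref{lem:power} give
\begin{equation}\label{eq:holder}
P_s(\phi^{1-a})\le(P_s\phi)^{1-a}\,u_s^{\,a}\le\ee^{Ca/s^3}\phi^{1-\kappa a}.
\end{equation}
Let $t\le1$ and $s_j=(1-\kappa^{1/4})\kappa^{j/4}t$, so that $\sum_{j\ge0}s_j=t$. We apply~\eqref{eq:holder} with $(s,a)=(s_j,\kappa^j)$ for $j=0,\ldots,n-1$, and obtain
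$$u_t\le P_{s_{n-1}}\cdots P_{s_0}1\le\exp\Big(C\sum_{j\ge0}\kappa^js_j^{-3}\Big)\,\phi^{1-\kappa^n}.$$
The sum equals $(1-\kappa^{1/4})^{-4}t^{-3}$. Letting $n\to\infty$ proves the first inequality for $t\le1$. It extends to $t\le3$ because $u_t$ is nonincreasing in $t$.

Applied with $-\Gamma$, this inequality reads $\tilde u_t(\bar y)\le\ee^{C/t^3}\psi(y)$. For $s\le1$, Lemma~\ref{lem:kernel} then gives
\begin{align*}
k_{3s}(x,y)&=\iint k_s(x,z)k_s(z,z')k_s(z',y)\,dz\,dz'\\
&\le Cs^{-2d}\,u_s(x)\,\tilde u_s(\bar y)\le\ee^{C/s^3}\phi(x)\psi(y).
\end{align*}

For the lower bound, fix $s\le1$. For every compact set $K\subset D$,
$$\ee^{-\lambda_1s}\phi(x)=P_s\phi(x)\le\|\phi\|_\infty\int_Kk_s(x,z)\,dz+\ee^{C/s^3}\phi(x)\int_{D\setminus K}\phi\psi .$$
For $K$ large enough, this yields $\int_Kk_s(x,z)\,dz\ge c_s\phi(x)$ with $c_s>0$. In the same way, $\int_Kk_s(z,y)\,dz\ge c_s\psi(y)$. Hence $k_{3s}(x,y)\ge c_s^2\,(\min_{K\times K}k_s)\,\phi(x)\psi(y)$. Both bounds propagate to later times by the Chapman-Kolmogorov equation and~\eqref{eq:eig}.
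\end{proof}

\subsection{The exit law of an eigenfunction}

The error $e(t)$ involves only the exit event. To bound it from below, we must exclude eigenfunctions that cannot be detected from the boundary. For $g\in L^1(D)$, define the complex measure
$$\mathcal Eg=\int_Dg(x)\,\P^x\big((T,X_T)\in\cdot\big)\,dx .$$

\begin{lemma}\label{lem:UC}
Assume that $F$ is real analytic near $\overline W$. Let $\lambda\in\mathbb C$, and let $g$ be bounded by a multiple of $\psi$, with $P_t^*g=\ee^{-\lambda t}g$ for all $t$. If $\mathcal Eg=0$, then $g=0$.
\end{lemma}

\begin{proof}
We extend $g$ by zero outside $D$, and show that it is analytic in the first position variable $q_1$. Constants may depend here on $\lambda$.

\medskip
\noindent\emph{Step 1: An equation on the whole space.}
Let $\mathcal L=p\cdot\nabla_q+(F-\Gamma p)\cdot\nabla_p+\frac12\Delta_p$. For $f\in C_c^\infty(\R^{2d})$, Dynkin's formula reads
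$$P_tf(x)+\E^x\big(f(X_T)1_{T\le t}\big)=f(x)+\int_0^tP_s\mathcal Lf(x)\,ds.$$
When we integrate against $g$, the second term vanishes. Differentiating at $t=0$ then gives $(\mathcal L^*+\lambda)g=0$ in the sense of distributions on all of $\R^{2d}$.

\medskip
\noindent\emph{Step 2: A gain of one third of a derivative.}
This is a classical hypoelliptic estimate, see for instance~\cite{bouchut}. We prove the form that we need. The Fourier transform $\hat g(\zeta,\eta)$ in $(q,p)$ is smooth by~\eqref{eq:eig}, and it satisfies
$$(\zeta-\Gamma\eta)\cdot\nabla_\eta\hat g-\tfrac12|\eta|^2\hat g=-w,\qquad w=\lambda\hat g-i\eta\cdot\widehat{Fg}.$$
Integrating along the characteristics, with the notation~\eqref{eq:Q}, we get
$$\hat g(\zeta,\eta)=\ee^{-Q_1/2}\,\hat g(\zeta,\eta_1)+\int_0^1\ee^{-Q_t/2}\,w(\zeta,\eta_t)\,dt .$$
Since $|\eta_t|\le C(|\eta|+t|\zeta|)$, inequality~\eqref{eq:Qlow} implies $(1+|\eta_t|)\ee^{-Q_t/2}\le Ct^{-1/2}\ee^{-ct^3|\zeta|^2}$. The integral of this bound over $(0,1)$ is at most $C(1+|\zeta|)^{-1/3}$. The Jacobian of $\eta\mapsto\eta_t$ is $\ee^{-t\tr\Gamma}$. Minkowski's inequality thus yields
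\begin{equation}\label{eq:hypo}
\|\hat g(\zeta,\cdot)\|_{L^2}\le C(1+|\zeta|)^{-1/3}\Big(\|\hat g(\zeta,\cdot)\|_{L^2}+\|\widehat{Fg}(\zeta,\cdot)\|_{L^2}\Big).
\end{equation}
Multiplication by $F$ preserves the Sobolev spaces $H^s_q(L^2_p)$. By induction, $g$ belongs to all of them.

\medskip
\noindent\emph{Step 3: Analyticity.}
Let $a_k=\|\partial_{q_1}^kg\|_{L^2}<\infty$, and choose $L$ such that $|\partial^j_{q_1}F|\le L^{j+1}j!$ on $\overline W$ for all $j$. We use~\eqref{eq:hypo} for $|\zeta|>R$, and Leibniz's rule. Since $g$ is supported in $\overline D$,
$$a_k\le R^ka_0+CR^{-1/3}\Big(a_k+\sum_{j=0}^k\binom kjL^{j+1}j!\,a_{k-j}\Big).$$
The numbers $b_k=a_k/((2L)^kk!)$ therefore satisfy
$$b_k\le\ee^{R/(2L)}a_0+CR^{-1/3}(1+2L)\max_{j\le k}b_j .$$
For $R$ large, the coefficient of the maximum is at most $1/2$, so the sequence $(b_k)$ is bounded. It follows that $\ee^{|\zeta_1|/(4L)}\hat g\in L^2$. For almost every value of the other variables, $q_1\mapsto g$ is then analytic on $\R$. As it has compact support, it vanishes.
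\end{proof}

\subsection{The error estimate}

\begin{proposition}[Main result]\label{prop:main}
Let $d\ge1$, let $F$ be smooth and $\Gamma$ symmetric, and let $W$ be a well satisfying \textup{[G]}. Let $\omega(t)=(1+t)^{m-1}\exp(-(\re\lambda_2-\lambda_1)t)$. There are constants $c,C>0$, depending only on $W$, $F$ and $\Gamma$, such that for all $t>0$,
$$c\,\ee^{c/t^3}\omega(t)\le\varepsilon(t)\le C\,\ee^{C/t^3}\omega(t)\qquad\text{and}\qquad e(t)\le C\,\omega(t).$$
If $F$ is real analytic near $\overline W$, then also $e(t)\ge c\,\omega(t)$ for all $t>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: The upper bounds.}
For $t\ge2$, the Chapman-Kolmogorov equation and~\eqref{eq:eig} give
$$\ee^{\lambda_1t}k_t(x,y)-\phi(x)\psi(y)=\ee^{2\lambda_1}\big\langle k_1(x,\cdot),\,R_{t-2}\,k_1(\cdot,y)\big\rangle_{L^2}.$$
By~\eqref{eq:IU}, $\|k_1(x,\cdot)\|_{L^2}\le C\phi(x)$ and $\|k_1(\cdot,y)\|_{L^2}\le C\psi(y)$. Hence, by~\eqref{eq:R},
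$$\big|\ee^{\lambda_1t}k_t(x,y)-\phi(x)\psi(y)\big|\le C\omega(t)\phi(x)\psi(y).$$
Integration in $y$ gives $|\ee^{\lambda_1t}u_t(x)-\phi(x)|\le C\omega(t)\phi(x)$. We combine these two inequalities and use~\eqref{eq:easy}:
$$|k_t(x,y)-u_t(x)\psi(y)|\le C\omega(t)\,\ee^{-\lambda_1t}\phi(x)\psi(y)\le C\omega(t)\,u_t(x)\psi(y).$$
The density of $\mu_t$ is $\int k_t(x,\cdot)\,\mu_0(dx)\big/\int u_t\,d\mu_0$. Integrating against $\mu_0$ thus shows that $\varepsilon(t)\le C\omega(t)$ for $t\ge2$. For $t\le2$,~\eqref{eq:IU} and~\eqref{eq:easy} give $k_t(x,y)\le C\ee^{C/t^3}u_t(x)\psi(y)$, whence $\varepsilon(t)\le C\ee^{C/t^3}$. The bound on $e$ follows from $e\le\min(2,\varepsilon)$.

\medskip
\noindent\emph{Step 2: The lower bounds by $c\,\omega(t)$.}
Let $Y\subset L^2(D)$ be the sum of the generalized eigenspaces of the generator of $(P_t^*)$ for the eigenvalues with real part $-\re\lambda_2$. This space has finite dimension, does not contain $\psi$, and satisfies $P_t^*Y=Y$. The Jordan form shows that
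\begin{equation}\label{eq:jordan}
\big\|P_t^*|_Y\big\|\ge c\,\ee^{-\lambda_1t}\omega(t),\qquad t\ge0.
\end{equation}
Since $Y=P_1^*Y$,~\eqref{eq:IU} gives $|g|\le C\|g\|_{L^2}\,\psi$ for $g\in Y$.

Let $\Pi g=g-(\int g)\psi$. Let $(J,\Delta)$ stand either for $(\mathrm{Id},\varepsilon)$ or for $(\mathcal E,e)$, and let $\|\cdot\|_1$ be the total mass of the modulus of a function or measure. Taking $\mu_0=\delta_x$ in the definition of the errors gives
$$\|J\Pi\,k_t(x,\cdot)\|_1\le\Delta(t)\,u_t(x).$$
We integrate against $g\in Y$ and use $\int\psi u_t=\ee^{-\lambda_1t}$:
$$\|J\Pi P_t^*g\|_1\le\Delta(t)\int|g|\,u_t\le C\Delta(t)\,\ee^{-\lambda_1t}\|g\|_{L^2}.$$
If $J\Pi$ is injective on $Y$, then $\|J\Pi\cdot\|_1$ is a norm on $Y$, equivalent to the $L^2$ norm, and~\eqref{eq:jordan} yields $\Delta(t)\ge c\,\omega(t)$.

The map $\Pi$ is injective from $Y$ to $Y\oplus\mathbb C\psi$, which settles the case of $\varepsilon$. For $e$, we check that $\mathcal E$ is injective on $Y\oplus\mathbb C\psi$. By the Markov property, $\mathcal EP_t^*g$ is the restriction of $\mathcal Eg$ to times larger than $t$, shifted by $t$. The kernel of $\mathcal E$ in $Y\oplus\mathbb C\psi$ is therefore invariant under the semigroup. If it were nontrivial, it would contain an eigenfunction. Lemma~\ref{lem:UC} excludes this when $F$ is analytic.

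\medskip
\noindent\emph{Step 3: Small times.}
We use the notation of the proof of Lemma~\ref{lem:power}. For $t\le r/\Lambda$, start from a point $(q,p)\in K_t$ with $|p|=r/t$. By~\eqref{eq:ballistic}, on $\{B_1^*\le1\}$ we have $T>t$ and $|p_t|\ge r/(2t)$. The set $\{|p|\ge r/(2t)\}$ thus has mass at least $c$ under $\mu_t$. By~\eqref{eq:eig}, it has mass at most $C\ee^{-c/t^3}$ under $\nu$. Hence $\varepsilon(t)\ge c\,\ee^{c/t^3}$ for $t$ below some $t_0>0$. For $t\ge t_0$, the factor $\ee^{c/t^3}$ is bounded and Step~2 applies.
\end{proof}

\begin{remark}
The same proof applies to the overdamped dynamics $dX_t=-\nabla V(X_t)\,dt+\sqrt{2\beta^{-1}}\,dB_t$ of~\cite{LLLP}. In Lemma~\ref{lem:power}, take $\delta^{-1}=C(s^{-1}-\log u_s(x))$ with $C$ large, so that the process leaves $\overline B(x,r)$ before time $\delta$ with probability at most $u_s(x)/2$. The displacement $h(t)=t\xi/\delta$ costs $\ee^{C/\delta}$ and leads directly to a compact set. Reversibility replaces Lemma~\ref{lem:kernel}(i), and gives a real spectrum and $m=1$. Elliptic unique continuation replaces Steps~2 and~3 of Lemma~\ref{lem:UC}. For smooth $V$ and under [G], both $e(t)$ and $\varepsilon(t)$ thus lie between two positive multiples of $\ee^{-(\lambda_2-\lambda_1)t}$ for $t\ge1$. In this case the upper bounds are essentially known~\cite{DS,BB,KP}.
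\end{remark}

We next show that uniformity fails for general wells. The example is of the classical ``rooms and passages'' type.

\begin{proposition}\label{prop:counter}
Let $d\ge2$. For every smooth $F$ and symmetric $\Gamma$, there is a well whose boundary is locally Lipschitz away from one point, and for which $e(t)=2$ for all $t>0$.
\end{proposition}

\begin{proof}
For $n\ge1$, let $O_n=(4^{-n},2\cdot4^{-n})^d$. These cubes have disjoint closures, and so do their projections on the first $d-1$ coordinates. Fix $x_n\in O_n\times\R^d$, and let $T_n$ be the exit time from $O_n$. By Lemma~\ref{lem:kernel}, $a_n=\P^{x_n}(T_n>n)>0$. The law of $q_{T_n}$ has at most countably many atoms. There is therefore a small open cube $I_n\subset\R^{d-1}$, with closure in $(4^{-n},2\cdot4^{-n})^{d-1}$, such that
$$\P^{x_n}\big(q_{T_n}\in I_n\times\{4^{-n}\}\big)\le a_n/n .$$
The set
$$W=\big((-1,1)^{d-1}\times(-1,0)\big)\cup\bigcup_{n\ge1}\Big(O_n\cup\big(I_n\times[0,4^{-n}]\big)\Big)$$
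is a well, and its boundary is locally Lipschitz away from the origin. Starting from $x_n$, we have $T=T_n$ unless $q_{T_n}\in I_n\times\{4^{-n}\}$. For $n\ge t$, we also have $\P^{x_n}(T>t)\ge a_n$. Hence
$$\P^{x_n}(q_T\in\partial O_n\,|\,T>t)\ge1-1/n .$$
On the other hand, $\P^\nu(q_T\in\partial O_n)\to0$, because the sets $\partial O_n$ are disjoint. It remains to take $f=1$ when $q_T\in\partial O_n$ and $f=-1$ otherwise, and to let $n\to\infty$.
\end{proof}

We close with the consequence for the choice of the parameters. Consider finitely many wells satisfying [G], let $\omega$ be the maximum of the corresponding functions~\eqref{eq:omega}, and let $\alpha$ be the smallest of the gaps $\re\lambda_2-\lambda_1$. Take $\tau_{corr}=\tau_{dephase}=\tau$ large. By Propositions~\ref{prop:traj} and~\ref{prop:main}, the error on the law of a run with $n$ parallel steps on average is at most $C\omega(\tau)\sqrt n$. A tolerance $\mathrm{tol}$ is thus met with
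$$\tau=\frac{1+o(1)}{\alpha}\,\log\frac{\sqrt n}{\mathrm{tol}}\qquad\text{as }\frac{\sqrt n}{\mathrm{tol}}\to\infty,$$
whatever the initial law and the number of replicas. As in the overdamped case, the evaluation of the gap and of the constant $C$ for a given system is a separate problem.

\end{document}
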